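\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Global convergence of the Douglas--Rachford method]{On global convergence of the Douglas--Rachford method for nonconvex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Douglas--Rachford method often solves nonconvex feasibility problems on which alternating projections stall. We prove that it succeeds from every starting point if the convex hulls of the compact sets $A,B$ meet in a single point, which is extreme in both. Either set may instead be convex, or be the cone of positive semidefinite matrices of rank at most $r$. No regularity or transversality is required. The projected iterates converge in quadratic mean, at a rate $\mathcal O(k^{-\rho})$ for globally subanalytic sets, and the whole sequence converges when there is a dual certificate. For linear equations in binary variables the condition on the hulls is also necessary, if convergence is to persist when variables are repeated.
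\end{abstract}

\maketitle

\section{Introduction}
Let $A,B$ be closed sets in $\R^n$. Projection methods search for a point $x^*\in A\cap B$ using only the projectors $P_A,P_B$. For alternating projections the nonconvex theory is local. Convergence near $x^*$ is known when the sets meet transversally \cite{LLM,DIL}. Noll and Rondepierre \cite{NR} obtained it for subanalytic sets which may meet tangentially, provided one is H\"older regular with respect to the other. Far from $x^*$, alternating projections can come to rest at any pair of mutually nearest points. When no good initial guess is available, one therefore turns to the Douglas--Rachford method
\begin{equation}\label{DR}
a_k\in P_A(x_k),\qquad b_k\in P_B(2a_k-x_k),\qquad x_{k+1}=x_k+\lambda(b_k-a_k),
\end{equation}
where $\lambda\in(0,2)$ and the classical choice is $\lambda=1$. Its best known nonconvex instance is the hybrid input-output algorithm of phase retrieval \cite{fienup,BCL}. We ask when (\ref{DR}) finds a solution from {\em every} starting point.

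For convex sets this was settled in 1979 by Lions and Mercier \cite{LM}. Without convexity the method has been run with remarkable success on phase retrieval, combinatorial puzzles and matrix completion; see \cite{elser,ABT1} and the survey \cite{LS}. In 2014 Hesse, Luke and Neumann \cite{HLN} pointed out that this global behavior lacked an explanation.

Local convergence has been proved for superregular sets meeting transversally \cite{HL,phan}, for finite unions of convex sets \cite{BN}, and for phase retrieval \cite{CF}. Global results concern particular configurations. In 2015 Benoist \cite{benoist} treated a sphere and a line, in 2016 Arag\'on Artacho {\em et al.} \cite{ABT2} a half-space and a nonconvex set, and in 2019 Dao and Tam \cite{DT} a hyperplane and the graph of a function. Li and Pong \cite{LP} and Themelis and Patrinos \cite{TP} cover general problems, but one constraint must be replaced by a smooth penalty, and the limits are only stationary. Tovey and Liang \cite{TL} report that this damped method fails on Sudoku. In their analysis of the undamped method, global convergence is an assumption.

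We show that the global behavior of (\ref{DR}) is governed by the convex hulls of $A$ and $B$, although these never enter the computation. For arbitrary compact sets, the averages of the $a_k$ and $b_k$ solve the feasibility problem for the hulls. Our main result concerns the case where this relaxed problem is {\em exact}, meaning that $x^*$ is its only solution. Then the points $a_k,b_k$ themselves tend to $x^*$ in quadratic mean, from every starting point. If the exactness is witnessed by a dual certificate, the whole sequence converges. Of each set we ask only that it be {\em monotone} at $x^*$. This property holds at every extreme point of a compact set, and at every point of a convex set, of a subset of a sphere, and of the positive semidefinite matrices of rank at most $r$.

For such sets, each uniqueness theorem for the convex relaxation thus becomes a global convergence theorem for the nonconvex method. In this way we cover Sudoku puzzles which yield to the standard elimination rules, random binary systems down to the linear programming threshold, universally rigid distance geometry, and two forms of phase retrieval. We do not explain the successes observed when the relaxation is inexact. We do prove that, for linear equations in binary variables, no guarantee of this kind which survives the repetition of variables can go beyond exactness.

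Several ideas are borrowed. That averages of a dual iteration solve a convexified problem is familiar from Lagrangian relaxation \cite{LPS}, and our proof of Theorem \ref{drift} follows an argument of Blackwell \cite{blackwell}. Playing a quadratic bound on the iterate against a linear one is the device of the perceptron theorem \cite{novikoff}. Monotonicity with respect to a single point is known for variational inequalities as a Minty condition. Results on exactness of particular relaxations are credited where we use them.

Section \ref{exact} introduces exact and sharp relaxations and proves the result on averages. Section \ref{monotone} identifies the monotone sets. The two convergence theorems are in section \ref{convergence}. Section \ref{discrete} applies them to discrete sets and contains the converse, and section \ref{phase} treats rank constraints and phase retrieval. The examples in section \ref{examples} mark the limits of the theory. One of them shows that the local theorem of \cite{NR} is false for (\ref{DR}).

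\section{Preparation}\label{prep}
The sets $A,B\subset\R^n$ are nonempty and closed throughout. Spaces of complex vectors and of matrices are identified with $\R^n$ through the real part of their standard inner product. We write $P_A(x)$ for the set of points of $A$ nearest to $x$, $\ball(c,r)$ for the closed ball, $\one$ for the vector of ones, and $\co A$ for the {\em closed} convex hull of $A$. If $C$ is closed and convex and $x^*\in C$, then $T_C(x^*)$ and $N_C(x^*)$ denote the tangent and normal cones, which are polar to each other.

We fix $\lambda\in(0,2)$. A {\em Douglas--Rachford sequence} is any sequence satisfying (\ref{DR}) for $k\geq0$. Both the starting point $x_0$ and the choices among nearest points are arbitrary. The averages
\[
\bar a_k=\frac1k\sum_{j<k}a_j\in\co A,\qquad \bar b_k=\frac1k\sum_{j<k}b_j\in\co B
\]
satisfy, by summation of (\ref{DR}),
\begin{equation}\label{telescope}
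\lambda k\,(\bar b_k-\bar a_k)=x_k-x_0 .
\end{equation}

For rates we use the class of globally subanalytic sets, which contains all semialgebraic sets and all bounded subanalytic sets. We need two facts from \cite{DM}. Sets and functions defined by first-order formulas from members of the class belong to the class. Every function $f:(0,1)\to\R$ in the class satisfies $|f(t)|\leq t^{-\nu}$ for some $\nu$ and all small $t>0$.

\section{Exact and sharp relaxation}\label{exact}
By the {\em relaxation} of the feasibility problem we mean the problem of finding a point in $\co A\cap\co B$. For compact sets the method always solves it on average.

\begin{theorem}\label{drift}
{\bf (Averages solve the relaxation)}.
Let $A,B\subset\ball(0,R)$, and let $w$ be the element of least norm in $\co B-\co A$. Then every Douglas--Rachford sequence satisfies
\[
\|x_k-k\lambda w\|^2\leq\|x_0\|^2+84R^2k .
\]
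Hence $\bar b_k-\bar a_k=w+\mathcal O(k^{-1/2})$. If the hulls meet, every accumulation point of $\bar a_k$ lies in $\co A\cap\co B$.
\end{theorem}

\begin{proof}
Let $a'\in A$ and $b'\in B$. Expanding $\|x_k-a_k\|^2\leq\|x_k-a'\|^2$ and $\|2a_k-x_k-b_k\|^2\leq\|2a_k-x_k-b'\|^2$ gives
\[
2\langle x_k,a'-a_k\rangle\leq\|a'\|^2\leq R^2,\qquad
2\langle x_k,b_k-b'\rangle\leq\|2a_k-b'\|^2\leq9R^2 .
\]
With $d_k=b_k-a_k$ the sum reads $2\langle x_k,d_k-(b'-a')\rangle\leq10R^2$. This is affine in $b'-a'$, so it remains true with $w$ in place of $b'-a'$. Minimality of $w$ gives $\langle w,d_k-w\rangle\geq0$. Therefore $y_k=x_k-k\lambda w$ satisfies $2\langle y_k,d_k-w\rangle\leq10R^2$. Since $y_{k+1}=y_k+\lambda(d_k-w)$ and $\|d_k-w\|\leq4R$,
\[
\|y_{k+1}\|^2\leq\|y_k\|^2+10\lambda R^2+16\lambda^2R^2\leq\|y_k\|^2+84R^2 .
\]
The remaining claims follow from (\ref{telescope}).
\end{proof}

For convex sets the drift $w$ was identified in \cite{BCL2}. To pass from averages to iterates we use the following notions.

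\begin{definition}
{\bf (Exact and sharp relaxation)}.
Let $x^*\in A\cap B$. The relaxation is exact at $x^*$ if $\co A\cap\co B=\{x^*\}$. It is sharp at $x^*$ if $T_{\co A}(x^*)\cap T_{\co B}(x^*)=\{0\}$.
\end{definition}

\begin{remark}\label{polyhedral}
A sharp relaxation is exact, because $C-x^*\subset T_C(x^*)$ for convex $C$. The converse holds if both hulls are polyhedra, as a polyhedron $C$ coincides with $x^*+T_C(x^*)$ near $x^*$.
\end{remark}

\begin{lemma}\label{error}
{\bf (Error bound)}.
Suppose the relaxation is exact at $x^*$. Then for every $\eta>0$ there exists $K>0$ such that
\begin{equation}\label{bound}
\|u-x^*\|+\|v-x^*\|\leq\eta+K\|u-v\|\qquad\text{for all } u\in\co A,\ v\in\co B .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $x^*=0$. The set $\Sigma$ of pairs $(u,v)\in\co A\times\co B$ with $\|u\|+\|v\|=\eta$ is compact, and by exactness it contains no pair with $u=v$. Choose $K$ such that $\|u-v\|\geq\eta/K$ on $\Sigma$. Now let $(u,v)\in\co A\times\co B$ with $\|u\|+\|v\|>\eta$, and put $t=\eta/(\|u\|+\|v\|)$. By convexity $(tu,tv)\in\Sigma$, which gives $\|u\|+\|v\|\leq K\|u-v\|$.
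\end{proof}

\section{Monotone sets}\label{monotone}
The convex theory rests on the monotonicity of the normal cone operator. We retain only one part of it, in which all normals are compared with a single vector at $x^*$.

\begin{definition}
{\bf (Monotone normal)}.
Let $x^*\in A$ and $\epsilon\geq0$. A vector $p$ is an $\epsilon$-monotone normal to $A$ at $x^*$ if
\begin{equation}\label{mono}
\langle(x-a)-p,\,a-x^*\rangle\geq-\epsilon\qquad\text{for all } x\in\R^n,\ a\in P_A(x).
\end{equation}
The set of $0$-monotone normals is denoted by $M_A(x^*)$. We call $A$ monotone at $x^*$ if it has an $\epsilon$-monotone normal at $x^*$ for every $\epsilon>0$.
\end{definition}

\begin{remark}
For convex $A$ the quantity $\langle x-a,x^*-a\rangle$ is never positive. Condition (\ref{mono}) allows it to be positive, but bounds it by an {\em affine} function of $a$. The sum of such bounds along a sequence depends only on the average $\bar a_k$.
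\end{remark}

\begin{proposition}\label{rules}
{\bf (Elementary rules)}.
\begin{enumerate}[\rm(i)]
\item $M_A(x^*)+N_{\co A}(x^*)\subset M_A(x^*)$.
\item If $A$ is convex, then $0\in N_A(x^*)\subset M_A(x^*)$.
\item If $p_i$ is an $\epsilon_i$-monotone normal to $A_i$ at $x_i^*$, then $(p_1,\dots,p_m)$ is a $\sum\epsilon_i$-monotone normal to $A_1\times\dots\times A_m$ at $(x_1^*,\dots,x_m^*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) holds because $\langle p',a-x^*\rangle\leq0$ for $p'\in N_{\co A}(x^*)$ and $a\in A$. For convex $A$ we have $\langle x-a,a-x^*\rangle\geq0$, so $0\in M_A(x^*)$, and (ii) follows from (i). Part (iii) holds because the projection onto a product acts componentwise.
\end{proof}

\begin{proposition}\label{extreme}
{\bf (Monotonicity at extreme points)}.
Let $A$ be compact and $x^*\in A$.
\begin{enumerate}[\rm(i)]
\item If $A\subset\ball(c,\|x^*-c\|)$, then $x^*-c\in M_A(x^*)$.
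\item If $x^*$ is an extreme point of $\co A$, then $A$ is monotone at $x^*$. If in addition $A$ is finite, then $M_A(x^*)\neq\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a\in P_A(x)$ the inequality $\|x-a\|\leq\|x-x^*\|$ is equivalent to
\begin{equation}\label{half}
\langle x-a,a-x^*\rangle\geq-\tfrac12\|a-x^*\|^2 .
\end{equation}
Assume $x^*=0$. By (\ref{half}), $p$ is an $\epsilon$-monotone normal as soon as
\begin{equation}\label{enough}
\langle p,a\rangle+\tfrac12\|a\|^2\leq\epsilon\qquad\text{for all } a\in A .
\end{equation}
For $p=-c$ and $\epsilon=0$ this is the inclusion in (i).

Now let $0$ be extreme in $\co A$, and let $D\subset\R^{n+1}$ be the convex hull of the points $(a,\frac12\|a\|^2)$, $a\in A$. This set is compact. A convex combination of points of $A$ with positive weights can equal $0$ only if all the points are $0$. Hence $D$ is disjoint from the closed ray $\{0\}\times[\epsilon,\infty)$ for every $\epsilon>0$. Strict separation provides $(p,\mu)$ with $\langle p,a\rangle+\frac\mu2\|a\|^2<\mu\epsilon$ for all $a\in A$. Taking $a=0$ shows $\mu>0$, so $p/\mu$ satisfies (\ref{enough}).

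If $A$ is finite, then $0$ is a vertex of a polytope, and there is $p$ with $\langle p,a\rangle<0$ on $A\setminus\{0\}$. A large multiple of $p$ satisfies (\ref{enough}) with $\epsilon=0$.
\end{proof}

Part (i) applies at every point of a closed subset of a sphere. This covers all sets of binary vectors, the orthogonal matrices, the symmetric matrices with prescribed spectrum, and the signals with prescribed Fourier amplitude. Our next set is unbounded, and its only extreme point is $0$. For $r\geq1$ let $\mathcal S_r$ be the set of positive semidefinite matrices of rank at most $r$, in the space of real symmetric or complex Hermitian matrices of some size $\geq r$.

\begin{proposition}\label{rankprop}
{\bf (Monotonicity of rank constraints)}.
Let $X^*\in\mathcal S_r$, let $Q$ be the orthogonal projector onto its range, and let $\sigma$ be its largest eigenvalue. Then $-\sigma(I-Q)\in M_{\mathcal S_r}(X^*)$.
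\end{proposition}

\begin{proof}
Let $Y\in P_{\mathcal S_r}(X)$, and let $\mu_1\geq\mu_2\geq\dots$ be the eigenvalues of $X$. Fan's inequality bounds $\langle X,Y\rangle$ by the scalar product of the ordered spectra, with equality only if $X,Y$ have a common ordered eigenbasis \cite[Theorem 1.2.1]{BL}. Hence $Y=\sum_{i\leq r}\max(\mu_i,0)\,u_iu_i^*$ for orthonormal eigenvectors $u_i$ of $X$ belonging to the $\mu_i$. Put $\Pi=\sum_{i\leq r}u_iu_i^*$ and $\tau=\max(\mu_r,0)$. Then
\[
\langle X-Y,Y\rangle=0,\qquad X-Y\preceq\tau(I-\Pi),\qquad \tau\Pi\preceq Y,\qquad 0\preceq X^*\preceq\sigma Q .
\]
Moreover, $\langle I-\Pi,Q\rangle=\rank X^*-\langle\Pi,Q\rangle\leq r-\langle\Pi,Q\rangle=\langle\Pi,I-Q\rangle$. Therefore
\begin{align*}
\langle X-Y,X^*-Y\rangle&=\langle X-Y,X^*\rangle\leq\tau\sigma\langle I-\Pi,Q\rangle\leq\tau\sigma\langle\Pi,I-Q\rangle\\
&\leq\sigma\langle Y,I-Q\rangle=\langle-\sigma(I-Q),X^*-Y\rangle ,
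\end{align*}
which is (\ref{mono}) with $\epsilon=0$.
\end{proof}

We now combine the two sets.

\begin{definition}
{\bf (Certificate)}.
A certificate at $x^*\in A\cap B$ is a vector $p$ with $p\in M_A(x^*)$ and $-p\in M_B(x^*)$.
\end{definition}

\begin{proposition}\label{sharp}
{\bf (Certificate from sharpness)}.
If $M_A(x^*)$ and $M_B(x^*)$ are nonempty and the relaxation is sharp at $x^*$, then there is a certificate at $x^*$.
\end{proposition}

\begin{proof}
The polar of the convex cone $N_{\co A}(x^*)+N_{\co B}(x^*)$ is $T_{\co A}(x^*)\cap T_{\co B}(x^*)=\{0\}$. So this cone is dense, and being convex it equals $\R^n$. Take $p\in M_A(x^*)$ and $q\in M_B(x^*)$, and write $-(p+q)=p'+q'$ with $p'\in N_{\co A}(x^*)$, $q'\in N_{\co B}(x^*)$. By Proposition \ref{rules}(i), $p+p'=-(q+q')$ is a certificate.
\end{proof}

The last result of this section will let us produce many certificates from one.

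\begin{lemma}\label{more}
If $p\in M_A(x^*)$ and $x^*\in P_A(x^*+v)$, then $v+2p\in M_A(x^*)$.
\end{lemma}

\begin{proof}
Assume $x^*=0$ and consider Asplund's function
\[
\phi(x)=\max_{a\in A}\left(\langle x,a\rangle-\tfrac12\|a\|^2\right).
\]
It is finite and convex. The maximum is attained precisely at the points $a\in P_A(x)$, and each of them is a subgradient of $\phi$ at $x$. For these points (\ref{mono}) says $\langle p,a\rangle\leq\langle x,a\rangle-\|a\|^2$, that is,
\[
\langle x+p,a\rangle\leq2\phi(x).
\]
Taking $x=s(v+p)-p$, we see that the convex function $\psi(s)=\phi(s(v+p)-p)$ satisfies $s\psi'(s)\leq2\psi(s)$ wherever it is differentiable. So $\psi(s)/s^2$ is nonincreasing for $s>0$. Since $0\in P_A(v)$, we have $\psi(1)=\phi(v)=0$. Hence $\langle s(v+p)-p,a\rangle\leq\frac12\|a\|^2$ for all $a\in A$ and $s\geq1$. Letting $s\to\infty$ gives $v+p\in N_{\co A}(0)$, and Proposition \ref{rules}(i) completes the proof.
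\end{proof}

\section{Convergence}\label{convergence}
Both convergence theorems start from the following identity.

\begin{lemma}\label{step}
{\bf (One-step identity)}.
Let $x,a,b,x^*,p\in\R^n$ and $x^+=x+\lambda(b-a)$. Then
\begin{multline}\label{identity}
\|x^+-x^*-p\|^2+\lambda(2-\lambda)\|a-b\|^2=\|x-x^*-p\|^2\\
-2\lambda\langle x-a-p,\,a-x^*\rangle-2\lambda\langle(2a-x)-b+p,\,b-x^*\rangle .
\end{multline}
\end{lemma}

\begin{proof}
Assume $x^*=0$ and put $d=b-a$. The two scalar products add up to $-\langle x-p,d\rangle-\|d\|^2$, while $\|x^+-p\|^2=\|x-p\|^2+2\lambda\langle x-p,d\rangle+\lambda^2\|d\|^2$.
\end{proof}

\begin{theorem}\label{main}
{\bf (Global convergence)}.
Suppose $A,B$ are monotone at $x^*\in A\cap B$ and the relaxation is exact at $x^*$. Then every Douglas--Rachford sequence satisfies
\begin{equation}\label{mean}
E_k:=\frac1k\sum_{j<k}\left(\|a_j-x^*\|^2+\|b_j-x^*\|^2\right)\to0 .
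\end{equation}
\end{theorem}

\begin{proof}
1) Assume $x^*=0$. Let $p,q$ be $\epsilon$-monotone normals to $A,B$ at $0$, of norm at most $L$, and let $\eta,K$ satisfy (\ref{bound}). Since $a_j\in P_A(x_j)$ and $b_j\in P_B(2a_j-x_j)$,
\[
-\langle x_j-a_j,a_j\rangle\leq\epsilon-\langle p,a_j\rangle,\qquad
-\langle(2a_j-x_j)-b_j,b_j\rangle\leq\epsilon-\langle q,b_j\rangle .
\]
We insert this in (\ref{identity}), written with $0$ in place of $p$, and sum over $j<k$:
\begin{equation}\label{summed}
\|x_k\|^2+\lambda(2-\lambda)\sum_{j<k}\|a_j-b_j\|^2\leq\|x_0\|^2+4\lambda k\epsilon-2\lambda k\left(\langle p,\bar a_k\rangle+\langle q,\bar b_k\rangle\right).
\end{equation}

2) The averages lie in the hulls. So (\ref{bound}) and (\ref{telescope}) give
\[
\lambda k\left(\|\bar a_k\|+\|\bar b_k\|\right)\leq\lambda k\eta+K\|x_k-x_0\| .
\]
The last term of (\ref{summed}) is therefore at most $2\lambda kL\eta+2LK\|x_0\|+2LK\|x_k\|$. As $2LK\|x_k\|-\|x_k\|^2\leq L^2K^2$, the iterate $x_k$ drops out, and we obtain
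\begin{equation}\label{key}
\lambda(2-\lambda)\sum_{j<k}\|a_j-b_j\|^2\leq\left(\|x_0-x^*\|+LK\right)^2+2\lambda k\,(2\epsilon+L\eta).
\end{equation}
This derivation is also valid for $\epsilon=0$ or $\eta=0$.

3) Let $\epsilon>0$. By monotonicity we can choose $p,q$ and $L>0$. By Lemma \ref{error} we can then choose $K$ for $\eta=\epsilon/L$. Dividing (\ref{key}) by $k$ shows that $D_k:=\frac1k\sum_{j<k}\|a_j-b_j\|^2$ has upper limit at most $6\epsilon/(2-\lambda)$. Hence $D_k\to0$.

4) Finally we apply (\ref{bound}) to each pair $a_j,b_j$. For every $\eta>0$ and the corresponding $K$ this gives
\begin{equation}\label{EfromD}
E_k\leq2\eta^2+2K^2D_k .
\end{equation}
Thus $\limsup E_k\leq2\eta^2$, and (\ref{mean}) follows.
\end{proof}

\begin{remark}
By (\ref{mean}), $a_j$ and $b_j$ converge to $x^*$ along a set of indices of density one. Good iterates can be recognized without knowing $x^*$. If $j(k)<k$ minimizes $\|a_j-b_j\|$, then $\|a_{j(k)}-b_{j(k)}\|^2\leq D_k$, and $a_{j(k)}\to x^*$ by (\ref{bound}). Example \ref{returns} shows that exceptional indices can occur infinitely often.
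\end{remark}

\begin{corollary}\label{rate}
{\bf (Rate for subanalytic sets)}.
If the sets in Theorem {\rm\ref{main}} are globally subanalytic, then $E_k=\mathcal O(k^{-\rho})$ for some $\rho>0$ depending only on $A$ and $B$.
\end{corollary}

\begin{proof}
By Carath\'eodory's theorem the hulls are defined by first-order formulas. So are the infimum of the admissible $L$ as a function of $\epsilon$, and the infimum of the admissible $K$ as a function of $\eta$. By section \ref{prep} there is $\nu\geq1$ such that we may take $L=\epsilon^{-\nu}$ and $K=\eta^{-\nu}$ for small $\epsilon,\eta$. With $\eta=\epsilon^{\nu+1}$ and $\mu=2\nu(\nu+2)$, estimate (\ref{key}) gives $D_k=\mathcal O(\epsilon^{-\mu}/k+\epsilon)$. Put $\theta=1/(\mu+1)$ and $\epsilon=k^{-\theta}$. Then $D_k=\mathcal O(k^{-\theta})$. Now (\ref{EfromD}) with $\eta=k^{-\theta/(2\nu+2)}$ proves the claim for $\rho=\theta/(\nu+1)$.
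\end{proof}

\begin{corollary}\label{several}
{\bf (Several sets)}.
Let $C_1,\dots,C_m$ be closed sets which contain $x^*$ and satisfy $\bigcap_i\co C_i=\{x^*\}$. Suppose each $C_i$ is convex, or compact with $x^*$ extreme in $\co C_i$, or a set $\mathcal S_r$. Then {\rm(\ref{mean})} holds at $(x^*,\dots,x^*)$ for $A=C_1\times\dots\times C_m$ and $B=\{(x,\dots,x):x\in\R^n\}$.
\end{corollary}

\begin{proof}
The relaxation is exact because $\co A=\co C_1\times\dots\times\co C_m$. Both sets are monotone by Propositions \ref{rules}, \ref{extreme} and \ref{rankprop}.
\end{proof}

With a certificate there are no exceptional indices.

\begin{theorem}\label{whole}
{\bf (Convergence of the whole sequence)}.
Let $p$ be a certificate at $x^*\in A\cap B$. Then every Douglas--Rachford sequence satisfies
\begin{equation}\label{fejer}
\|x_{k+1}-x^*-p\|^2+\lambda(2-\lambda)\|a_k-b_k\|^2\leq\|x_k-x^*-p\|^2 .
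\end{equation}
If $A\cap B=\{x^*\}$, then $x_k$ converges and $a_k,b_k\to x^*$. In particular, this is the case whenever the relaxation is sharp at $x^*$ and $M_A(x^*)$, $M_B(x^*)$ are nonempty.
\end{theorem}

\begin{proof}
1) Both scalar products in (\ref{identity}) are nonnegative, which gives (\ref{fejer}). Hence $x_k$ is bounded and $a_k-b_k\to0$. As $\|a_k-x_k\|\leq\|x^*-x_k\|$, the $a_k$ are bounded too, and their accumulation points lie in $A\cap B$.

2) Suppose $A\cap B=\{x^*\}$ and, as before, $x^*=0$. By part 1), $a_k,b_k\to0$. Let $v$ be an accumulation point of $x_k$. Projectors have closed graphs, so $0\in P_A(v)$ and $0\in P_B(-v)$. Lemma \ref{more}, applied to both sets, shows that $v+2p$ is again a certificate. By (\ref{fejer}) the sequence $\|x_k-v-2p\|^2$ converges.

3) Let $v'$ be another accumulation point. Then $\|x_k-v'-2p\|^2$ converges as well, and by subtraction so does $\langle x_k,v-v'\rangle$. Computing this limit along the two subsequences gives $\langle v,v-v'\rangle=\langle v',v-v'\rangle$. Hence $v=v'$, and $x_k$ converges. The last statement follows from Proposition \ref{sharp} and Remark \ref{polyhedral}.
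\end{proof}

\begin{remark}
In general the distance to the solution $x^*$ does not decrease along the sequence. What decreases is the distance to the fixed point $x^*+p$, which may lie far from both sets. The hypotheses of Theorems \ref{main} and \ref{whole} are symmetric in $A,B$, so the order of the two projections is immaterial.
\end{remark}

\section{Discrete sets}\label{discrete}
For finite sets exactness alone gives a solution after finitely many steps.

\begin{corollary}\label{finite}
{\bf (Finite termination)}.
Let $A$ be finite with $x^*$ extreme in $\co A$. Let $B$ be either a set of the same kind or a convex polyhedron, and suppose the relaxation is exact at $x^*$. Then every Douglas--Rachford sequence converges, and $a_k=x^*$ for all large $k$. If $B$ is finite, or if $B$ is affine and $\lambda=1$, then $x_k$ is eventually constant.
\end{corollary}

\begin{proof}
Theorem \ref{whole} applies by Remark \ref{polyhedral} and Propositions \ref{rules} and \ref{extreme}. A convergent sequence in a finite set is eventually constant, which settles all claims but the last. Let $B$ be affine, $\lambda=1$ and $x^*=0$. Once $a_k=0$ for good, $x_{k+1}=x_k-P_B(x_k)$ is orthogonal to $B$ and does not move again.
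\end{proof}

We now show that exactness is the right hypothesis. Consider the problem of finding a point of $A=\{0,1\}^n$ in an affine subspace $B$. Applications of (\ref{DR}) routinely work with several copies of each variable, as in Corollary \ref{several}. With $N$ copies the sets become
\[
A_N=A\times\dots\times A\subset(\R^n)^N,\qquad B_N=\{(z,\dots,z):z\in B\}.
\]
This changes neither the problem nor its relaxation.

\begin{theorem}\label{converse}
{\bf (Characterization for binary systems)}.
Let $\lambda=1$, $A=\{0,1\}^n$, and let $B$ be an affine subspace given by rational equations. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $B\cap[0,1]^n$ consists of one point, and this point is binary.
\item For every $N$, every Douglas--Rachford sequence for $A_N,B_N$ is eventually constant.
\item For every $N$, the starting points of convergent Douglas--Rachford sequences for $A_N,B_N$ are dense.
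\end{enumerate}
\end{theorem}

\begin{proof}
1) Corollary \ref{finite} shows that (i) implies (ii), and (ii) trivially implies (iii). Assume (iii). Along a convergent sequence $a_k-b_k\to0$, so $B$ contains a binary point. If (i) fails, the rational polytope $B\cap[0,1]^n$ therefore has two distinct vertices. Their midpoint $z$ is rational and not binary. Choose $N$ with $Nz\in\mathbb Z^n$.

2) We construct a periodic sequence. Let $i\leq n$ index the coordinates and $j\leq N$ the copies. Let $t_k(i,j)$ be the fractional part of $(j-\frac12)/N+kz_i$, and put
\[
x_k(i,j)=z_i-\tfrac12+t_k(i,j).
\]
Each $x_k(i,j)-\frac12$ is an odd multiple of $\frac1{2N}$. So $a_k=P_{A_N}(x_k)$ is unique, and
\begin{equation}\label{digits}
a_k(i,j)=\lfloor z_i+t_k(i,j)\rfloor=z_i+t_k(i,j)-t_{k+1}(i,j).
\end{equation}
For fixed $i$ and $k$, the numbers $t_k(i,j)$ are a permutation of the numbers $(j-\frac12)/N$, and have mean $\frac12$. Hence the mean over the copies equals $z$ for both $x_k$ and $a_k$. The projection onto $B_N$ takes this mean and projects it onto $B$. Thus $b_k=P_{B_N}(2a_k-x_k)=(z,\dots,z)$, and (\ref{digits}) gives $x_k+b_k-a_k=x_{k+1}$. So $x_k$ is a Douglas--Rachford sequence. Since $z$ is not binary, $\|x_{k+1}-x_k\|=\|b_k-a_k\|\geq1/N$ for all $k$.

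3) Let $\|h\|<\frac1{2N}$, and let $h^\perp$ be the component of $h$ orthogonal to $B_N$. Adding $h$ or $h^\perp$ to $x_k$ does not change its projection onto $A_N$. For fixed $a$, the map $x\mapsto x+P_{B_N}(2a-x)-a$ is affine with linear part $h\mapsto h^\perp$. By induction, the only sequence starting at $x_0+h$ is $x_k+h^\perp$, $k\geq1$. It does not converge, which contradicts (iii).
\end{proof}

We turn to Sudoku in the binary formulation of \cite{ABT1,TL}. There is one variable for each of the $729$ candidates, a candidate being a cell together with a digit. A {\em group} is the set of nine candidates belonging to one cell, or to one digit in a given row, column or box. For each of these four types let $C_i$, $i=1,\dots,4$, be the set of binary arrays with exactly one $1$ in every group of that type. Let $C_5$ be the affine set of arrays which equal $1$ at the clues. The method is applied to the sets $A,B$ of Corollary \ref{several}. The relaxation, studied in \cite{babu}, asks for a nonnegative array in $C_5$ with sum $1$ on every group.

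Human solvers first delete the candidates which share a group with a clue. They then use instances of the following {\em covering rule}: if the remaining candidates of $t$ disjoint groups all lie in $t$ other groups, delete from the latter every candidate which is not in the former. Singles, locked candidates, naked and hidden subsets, X-wings and swordfish are all of this form.

\begin{corollary}
{\bf (Sudoku)}.
Suppose the solution of a Sudoku is the only solution of its relaxation. This holds in particular if it can be found by the covering rule. Then every Douglas--Rachford sequence converges, and for all large $k$ the first four components of $a_k$ equal the solution.
\end{corollary}

\begin{proof}
The sets $C_1,\dots,C_4$ are finite and lie on a sphere, $C_5$ and $B$ are convex, and all hulls are polyhedra. So Theorem \ref{whole} applies. It remains to see that a solution of the relaxation vanishes at every deleted candidate. This is clear for the initial deletions. In an application of the rule, the remaining candidates of the first $t$ groups carry mass $t$ by induction. The sums over the other $t$ groups also add up to $t$, so no mass is left for their other candidates.
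\end{proof}

Estimate (\ref{key}) also bounds the number of steps. In the next result the ratio $m/n=\frac12$ is the known threshold for exactness of the relaxation \cite{donoho,MR}.

\begin{corollary}
{\bf (Random binary systems)}.
Let $\delta>0$ and $(\frac12+\delta)n\leq m\leq n$. Fix $x^*\in A=\{0,1\}^n$ and let $B=\{x:Gx=Gx^*\}$, where the $m\times n$ matrix $G$ has independent standard normal entries. There are $c,C>0$, depending only on $\delta,\lambda$, such that for large $n$ the following holds with probability at least $1-2e^{-cn}$. Every Douglas--Rachford sequence has $a_k\neq x^*$ for at most $C(n+\|x_0\|^2)$ indices $k$.
\end{corollary}

\begin{proof}
The cone $T=T_{\co A}(x^*)$ is an orthant. Its Gaussian width, the mean of $\max\{\langle g,h\rangle:h\in T,\|h\|=1\}$ for a standard normal vector $g$, is therefore at most $\sqrt{n/2}$. By Gordon's inequalities and Gaussian concentration \cite{gordon}, each of the estimates
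\[
\min_{h\in T,\,\|h\|=1}\|Gh\|\geq\sqrt{m-1}-\sqrt{n/2}-t,\qquad \|G\|\leq\sqrt m+\sqrt n+t
\]
holds with probability at least $1-e^{-t^2/2}$. Take for $t$ a small multiple of $\sqrt n$. For $u\in\co A$ and $v\in B$ we have $u-x^*\in T$ and $G(u-x^*)=G(u-v)$. Hence (\ref{bound}) holds with $\eta=0$ and $K$ depending only on $\delta$. By Propositions \ref{rules} and \ref{extreme} we can use (\ref{key}) with $\epsilon=0$, $p=x^*-\frac12\one$, $q=0$ and $L=\sqrt n/2$. This gives
\[
\sum_k\|a_k-x^*\|^2\leq K^2\sum_k\|a_k-b_k\|^2\leq C(n+\|x_0\|^2),
\]
and each index with $a_k\neq x^*$ contributes at least $1$.
\end{proof}

A linear cost can be included by shifting the second projection. This is the splitting behind the heuristic use of ADMM for binary programs \cite[section 9.1]{boyd}. The results of \cite{LP,TP} call for small steps $\gamma$. Here it is large steps which give the global optimum.

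\begin{corollary}
{\bf (Binary programs)}.
Let $A=\{0,1\}^n$, let $B$ be a convex polyhedron, and suppose $x^*\in A$ is the unique minimizer of $\langle c,\cdot\rangle$ on $B\cap[0,1]^n$. Replace the second step in {\rm(\ref{DR})} by $b_k=P_B(2a_k-x_k-\gamma c)$. There is $\gamma_0$ such that for all $\gamma\geq\gamma_0$ and all starting points, $a_k=x^*$ for all large $k$.
\end{corollary}

\begin{proof}
Let $e=x^*-\frac12\one$, so that $\langle e,x^*-a\rangle=\frac12\|a-x^*\|^2$ on $A$. A unique minimizer over a polytope remains a minimizer for the cost $c+\delta e$ when $\delta>0$ is small. The optimality conditions give $g\in N_{\co A}(x^*)$ with $-(c+\delta e+g)\in N_B(x^*)$. Let $\gamma\geq2/\delta$ and apply (\ref{identity}) with $p=\gamma(\delta e+g)$. By (\ref{half}) the first scalar product is at least $\frac12(\gamma\delta-1)\|a_k-x^*\|^2\geq\frac12\|a_k-x^*\|^2$. The second is nonnegative by Proposition \ref{rules}(ii), because $-p-\gamma c\in N_B(x^*)$. Summation gives $\lambda\sum_k\|a_k-x^*\|^2\leq\|x_0-x^*-p\|^2$.
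\end{proof}

\section{Rank constraints and phase retrieval}\label{phase}
A projection onto $\mathcal S_r$ requires only the $r$ leading eigenvectors. Nevertheless, the method succeeds whenever the semidefinite relaxation does.

\begin{corollary}\label{lowrank}
{\bf (Rank-constrained feasibility)}.
Let $A=\mathcal S_r$, and let $B$ be an affine subspace whose only positive semidefinite element $X^*$ has rank at most $r$. Then every Douglas--Rachford sequence satisfies $E_k=\mathcal O(k^{-\rho})$ for some $\rho>0$. Suppose in addition that there is $\Omega\succeq0$, orthogonal to $B-X^*$, whose kernel is the range of $X^*$. Then $x_k$ converges and $a_k,b_k\to X^*$.
\end{corollary}

\begin{proof}
Both sets are semialgebraic, and $\co\mathcal S_r$ is the positive semidefinite cone. So the first claim follows from Proposition \ref{rankprop} and Corollary \ref{rate}. For the second, choose $t$ so large that $\Omega'=t\Omega-\sigma(I-Q)\succeq0$, in the notation of Proposition \ref{rankprop}. Since $\Omega'X^*=0$, we have $-\Omega'\in N_{\co A}(X^*)$, and therefore $-t\Omega\in M_A(X^*)$. Also $t\Omega\in N_B(X^*)$. Hence $-t\Omega$ is a certificate, and Theorem \ref{whole} applies.
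\end{proof}

\begin{remark}
In distance geometry $X^*$ is the Gram matrix of a centered configuration of $N$ points in $\R^r$. The set $B$ is given by $X\one=0$ and the known distances. The first hypothesis of Corollary \ref{lowrank} then says that the framework is universally rigid. If it is also generic and $N\geq r+2$, it has a positive semidefinite stress matrix $S$ of rank $N-r-1$ \cite{GT}. Then $\Omega=S+\one\one^T$ satisfies the second hypothesis.
\end{remark}

In phase retrieval we are given a linear map $F:\C^n\to\C^m$, the moduli of the entries of $y^*=F\xi^*$, and an affine set $\Xi\ni\xi^*$ of prior information. We put
\[
A=\{y\in\C^m:|y_i|=|y_i^*|\text{ for all }i\},\qquad B=F(\Xi).
\]
Alternating projections between these sets are the error reduction algorithm studied in \cite{NR}. For $\lambda=1$, iteration (\ref{DR}) is Fienup's hybrid input-output algorithm with parameter $1$, written in the measurement domain \cite{BCL}. The relaxation replaces circles by discs, as in \cite{BR,GS}. It can be exact only if $\Xi$ fixes the global phase.

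\begin{corollary}\label{hio}
{\bf (Hybrid input-output)}.
Suppose that
\begin{equation}\label{cut}
\max_i\ \re\left(\overline{y_i^*}\,(Fh)_i\right)>0\qquad\text{for every nonzero } h\in\Xi-\xi^* .
\end{equation}
Then every Douglas--Rachford sequence converges, and $b_k=F\xi_k$ with $\Xi\ni\xi_k\to\xi^*$. Condition {\rm(\ref{cut})} holds in the following two cases.
\begin{enumerate}[\rm(i)]
\item $F$ is the discrete Fourier transform of length $n>2s$, the set $\Xi$ consists of the signals supported in $\{0,\dots,s\}$ with $\xi(0)=\xi^*(0)\neq0$, and $|\xi^*(0)|\geq4\sum_{t\geq1}|\xi^*(t)|$.
\item $F$ has independent standard complex normal entries, $\Xi=\{\xi:e^*\xi=e^*\xi^*\}$ for a fixed unit vector $e$ with $|e^*\xi^*|\geq\kappa\|\xi^*\|>0$, and $m\geq C\kappa^{-2}\log(2/\kappa)\,n$. Here {\rm(\ref{cut})} holds with probability at least $1-2\exp(-c\kappa^2m)$, and $c,C>0$ are absolute constants.
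\end{enumerate}
\end{corollary}

\begin{proof}
1) The set $A$ lies on a sphere and $B$ is convex. Every $v\in T_{\co A}(y^*)$ satisfies $\re(\overline{y_i^*}v_i)\leq0$ for all $i$. So (\ref{cut}) makes the relaxation sharp and $F$ injective on $\Xi$. Theorem \ref{whole} gives the first claim.

2) In case (i) we normalize $\xi^*(0)=1$. Let $X(z)=\sum_t\xi^*(t)z^t$ and $H(z)=\sum_{t=1}^sh(t)z^t$. Suppose that $R=\re(\overline XH)$, a trigonometric polynomial of degree at most $s$, is nonpositive at the $n$th roots of unity. We must show $H=0$.

The function $1/X$ is holomorphic near the closed unit disc, and the coefficients of $1/X-1$ have absolute sum at most $\frac13$. Hence the Fourier coefficients of $|X|^{-2}-1$ have absolute sum at most $(\frac43)^2-1<1$. The Fourier partial sum $\Lambda$ of $|X|^{-2}$ of degree $s$ is therefore positive. As $n>2s$, the mean of $\Lambda R$ over the roots of unity equals its mean over the circle. The latter is the mean of $|X|^{-2}R=\re(H/X)$, which is $\re H(0)=0$. So $R$ vanishes at all $n>2s$ roots, and thus identically. Then $H/X$ has zero real part on the circle and vanishes at $0$, which forces $H=0$.

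3) In case (ii) we follow the approach of \cite{BR}. Let $\|\xi^*\|=\|h\|=1$ and $e^*h=0$. Write $h=\alpha\xi^*+\beta h'$ with $\beta\geq0$ and $h'$ a unit vector orthogonal to $\C\xi^*$. Then $|\alpha|^2\leq1-\kappa^2$. Each term in (\ref{cut}) is distributed as $\re(\overline{z_1}(\alpha z_1+\beta z_2))$, with independent standard complex normal $z_1,z_2$. This Hermitian form has the eigenvalues $\mu_\pm=\frac12(\re\alpha\pm\tau)$, where $\tau^2=(\re\alpha)^2+\beta^2$. The $|z_i|^2$ are exponentially distributed, so the form is positive with probability
\[
\frac{\mu_+}{\mu_+-\mu_-}=\frac12\left(1+\frac{\re\alpha}\tau\right)\geq\frac{1-|\alpha|}2\geq\frac{\kappa^2}4 .
\]
As $h$ varies, these events are positivity sets of functions of the row of $F$ which lie in a real vector space of dimension at most $2n$. Their Vapnik--Chervonenkis dimension is thus at most $d=2n$. By the $\epsilon$-net theorem \cite{blumer}, a sample of size $m\geq C'(d/\epsilon)\log(2/\epsilon)$ meets all such sets of measure at least $\epsilon$, with probability at least $1-2\exp(-c'\epsilon m)$. Taking $\epsilon=\kappa^2/4$ gives (\ref{cut}).
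\end{proof}

\begin{remark}
Case (i) is the design with a reference impulse used in \cite{HES}. In case (ii) it suffices to measure $|e^*\xi^*|$, because the global phase is ours to choose. For $e=\one/\sqrt n$ this is the amplitude at frequency zero, and $\kappa$ is bounded below for nonnegative images of bounded contrast. Such images are therefore recovered from $\mathcal O(n)$ measurements and from every starting point.
\end{remark}

\section{Examples}\label{examples}
In all examples $\lambda=1$.

\begin{example}
{\bf (Alternating projections stall)}.
Let $A=\{0,1\}^2$ and $B=\R\,(2,-1)$. The relaxation is exact at $0$, so (\ref{DR}) terminates from every starting point by Corollary \ref{finite}. Alternating projections remain forever at the pair $(1,0)$, $(\frac45,-\frac25)$. Our results thus have no analogue for that method.
\end{example}

\begin{example}
{\bf (Exactness without monotonicity)}.
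Let $A=\{0,\pm(1,1)\}$ and $B=\R\times\{0\}$. The relaxation is exact at $0$, but $0$ is not extreme in $\co A$. Start at $x_0=(0,1)$ and choose $a_0=a_1=(1,1)$, $a_2=0$. This gives $x_1=(1,0)$, $x_2=(1,-1)$ and $x_3=-x_0$. By symmetry we obtain a sequence of period $6$, for which (\ref{mean}) fails.
\end{example}

\begin{example}\label{returns}
{\bf (Exceptional indices in Theorem \ref{main})}.
In $\R^4$ let
\[
A=\{0,a',a''\},\quad a'=(4,1,1,0),\quad a''=(4,-1,-2,0),\qquad B=\{y:y_3=0,\ y_4\geq y_2^2\}.
\]
If $sa'+ta''\in B$, then $s=2t$ and $s=t$. So the relaxation is exact at the vertex $0$ of $\co A$, and Corollary \ref{rate} applies. We claim that every sequence with $a_0\neq0$ nevertheless has $a_k\neq0$ infinitely often.

Otherwise there is $l\geq1$ with $a_{l-1}\neq0$ and $a_k=0$ for all $k\geq l$. For these $k$,
\begin{equation}\label{cell}
\langle x_k,a'\rangle\leq\tfrac12\|a'\|^2=9,\qquad\langle x_k,a''\rangle\leq\tfrac12\|a''\|^2=\tfrac{21}2 .
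\end{equation}
Since $B$ does not constrain the first coordinate, $x_l$ has the same first coordinate as $a_{l-1}$, namely $4$. Adding the inequalities (\ref{cell}) for $k=l$ shows that the third coordinate of $x_l$ is at least $\frac{25}2$. This coordinate does not change afterwards. From step $l$ on, $x_k$ is a Douglas--Rachford sequence for the convex sets $\{0\}$ and $B$. By Theorem \ref{whole} it converges to some $v$ with $-v\in N_B(0)$, so the first two coordinates of $v$ vanish. Then $\langle v,a'\rangle\geq\frac{25}2$, contradicting (\ref{cell}).
\end{example}

\begin{example}
{\bf (No local theorem at tangential intersections)}.
One might hope that smooth subanalytic sets give at least local convergence without a hypothesis on the hulls. This is not so. In $\C^2$ let
\[
A=\{(u,g(u)):|u|\leq1\},\quad g(u)=2|u|^2\left(\sqrt{1-|u|^4}+i|u|^2\right)^2u,\qquad B=\C\times\{0\}.
\]
Both sets are semialgebraic, they meet only at $0$, and near $0$ they are analytic manifolds. By \cite{NR}, alternating projections converge locally.

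For small $r>0$ let $\alpha=\arcsin r^2$ and $f=g(r)=2r^3e^{2i\alpha}$. Put
\[
a=(r,f)\in A,\qquad x=r\,(e^{-2i\alpha},\,ie^{i\alpha}).
\]
From $2r^2=-i(e^{i\alpha}-e^{-i\alpha})$ we get $ire^{i\alpha}-f=ire^{3i\alpha}$, so $x-a=r(e^{-2i\alpha}-1,\,ie^{3i\alpha})$. The tangent plane of $A$ at $a$ is spanned by $ia$ and $(1,f')$, where primes denote derivatives in $r$. Here $f'=(6r^2+4ir^3\alpha')e^{2i\alpha}$ and $\alpha'\cos\alpha=2r$. We find
\begin{align*}
\langle x-a,\,ia\rangle&=-r^2\sin2\alpha+2r^4\cos\alpha=0,\\
\langle x-a,\,(1,f')\rangle&=-2r\sin^2\alpha-6r^3\sin\alpha+4r^4\alpha'\cos\alpha=0 .
\end{align*}
So $x-a$ is normal to $A$, and for small $r$ the tubular neighborhood theorem gives $P_A(x)=\{a\}$. The next iterate is
\[
x^+=x+P_B(2a-x)-a=(r,\,ire^{3i\alpha})=e^{2i\alpha}x .
\]
Both sets are invariant under multiplication by unit complex numbers. Hence the sequence starting at $x$ is $x_k=e^{2ik\alpha}x$, with $a_k=e^{2ik\alpha}a$. It circles the solution forever at the distance $\sqrt2\,r$, which is as small as we please.
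\end{example}

\end{document}
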